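\documentclass[letter,twocolumn]{jpsj3}
\usepackage{txfonts,amsmath,amssymb}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}

\title{Optimal Speedup of Quantum Annealing of the $p$-Spin Model by Inhomogeneous Driving of the Transverse Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{We determine, up to a constant factor, the shortest time in which site-dependent transverse fields can prepare the ground state of the ferromagnetic $p$-spin model of $N$ spins. An explicit diabatic schedule succeeds with probability arbitrarily close to one in time $O(N^{p/2-1})$, and no schedule has a better scaling. For even $p$ the schedule uses both signs of the problem Hamiltonian. For $p=3$ the time is $N^{1/2}$, in place of the previously known $N^2$. The same scaling is reached under a longitudinal random field, where we find that adiabatic inhomogeneous driving does not remove the first-order transition. Without the random field, we also prove a finite-size gap bound for adiabatic spin-by-spin driving and show that it succeeds in time $O(N^{p/2}\ln^3N)$.}

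\begin{document}
\maketitle

Quantum annealing (QA) searches for the ground state of a classical cost function by controlling quantum fluctuations in time \cite{kadowaki,farhi,albash}. Its main obstacle is a first-order quantum phase transition, at which the energy gap is typically exponentially small in the number $N$ of spins. The standard example is the ferromagnetic $p$-spin model with $p\ge3$ \cite{jorg,bapst}, which has therefore served as a test of remedies such as non-stoquastic Hamiltonians \cite{seki}.

Susa {\it et al.} found that the transition disappears from the large-$N$ phase diagram if the transverse field is switched off spin by spin \cite{susa1}. They estimated a computation time proportional to $N^2$ on the premise of a constant gap, and reported the same removal of the transition under a longitudinal random field. Later numerical work showed that the gap in fact closes polynomially near the start of the process \cite{susa2}. Dadgar and Baldwin found from mean-field dynamics that spin-by-spin driving needs a time of order $N$ even when this initial part is skipped \cite{dadgar}. None of these studies gives a proof of the computation time.

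Beyond the adiabatic regime, the shortest proven time for ground-state preparation that we know of is $O(N^{p-1})$, obtained by Wauters {\it et al.} with uniform pulses and no random field \cite{wauters}. General lower bounds on annealing times are available \cite{gp1,gp2}, but we know of no schedule that has been shown to attain them in this model for $p\ge3$. In the present paper we construct such a schedule. We also put the original adiabatic protocol on a rigorous footing.

The Hamiltonian that we discuss is
\begin{align}
H(t)&=s(t)H_0-\sum_{i=1}^N\Gamma_i(t)X_i,\label{H}\\
H_0&=H_p-\sum_{i=1}^Nh_iZ_i,\qquad H_p=-N^{1-p}M^p,
\end{align}
where $X_i,Y_i,Z_i$ are the Pauli operators, $M=\sum_iZ_i$, $p\ge3$ is fixed, and $|s|\le1$. The evolution starts from the state $|+\rangle$ with all spins along $x$ and lasts for a time $t_0$. We write $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ for the all-up and all-down states. We prove three statements, of which the second is the main result.

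(i) Let the $h_i$ vanish, or let their signs be independent and unbiased given their magnitudes. Take any schedule that does not depend on these signs, with arbitrarily large $\Gamma_i$. Let $P$ be the probability, averaged over the signs, of finding $|M|\ge mN$ at the end, where $m>0$. Then
\begin{equation}
t_0\ge\frac{\sqrt P-\sqrt2\,e^{-m^2N/4}}{\sqrt{(2p-1)!!}}\,N^{p/2-1}.\label{lower}
\end{equation}

(ii) For every $\epsilon>0$ and all large $N$ there is a schedule, independent of the $h_i$, with $\Gamma_i\in\{0,1\}$ and
\begin{equation}
t_0\le C(p,\epsilon)\,N^{p/2-1},\label{upper}
\end{equation}
that has the following property for arbitrary $h_i$. For odd $p$, it has $s\in\{0,1\}$ and produces $|{\Uparrow}\rangle$ with fidelity at least $1-\epsilon$. For even $p$, it has $s\in\{0,\pm1\}$ and produces $(|{\Uparrow}\rangle+|{\Downarrow}\rangle)/\sqrt2$ with the same fidelity.

(iii) For $h_i=0$ there is an adiabatic spin-by-spin schedule, with $s$ nondecreasing and every $\Gamma_i$ nonincreasing in $[0,1]$, that reaches a ground state with probability $1-O(1/N)$ in time $O(N^{p/2}\ln^3N)$.

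The optimal time is thus of order $N^{p/2-1}$. It is shorter than the estimate $N^2$ of Ref.~\citen{susa1} for $p\le5$, and that estimate cannot hold for $p\ge7$. Our schedules do not contain the answer in a hidden form. If each $Z_i$ in $H_0$ is replaced by $\xi_iZ_i$ with unknown $\xi_i=\pm1$, the same schedules find the transformed ground state, because both the driver and $|+\rangle$ are invariant under every $X_i$.

We begin with (i), which adapts the speed-limit argument of Ref.~\citen{gp2} to site-dependent controls and random fields. Let $\psi(t)$ be the true state, and let $\phi(t)$ be the state evolved with $H_p$ deleted from Eq.~(\ref{H}). Duhamel's formula gives
\begin{equation}
\|\psi(t_0)-\phi(t_0)\|\le\int_0^{t_0}\|H_p\phi(t)\|\,dt.\label{duhamel}
\end{equation}
Reversing the sign of $h_i$ changes $\phi(t)$ into $X_i\phi(t)$. After averaging over the signs, all $z$ configurations are therefore equally likely in $\phi(t)$, and $M$ is a sum of $N$ independent signs. The average of $\|H_p\phi\|^2$ is then at most $(2p-1)!!\,N^{2-p}$, and the probability of $|M|\ge mN$ in $\phi$ is at most $2e^{-m^2N/2}$. The triangle inequality for the root-mean-square norm yields Eq.~(\ref{lower}).

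We next prove (ii). The idea is to amplify the initial fluctuation $M\sim\sqrt N$ through a chain of blocks, to polarize a macroscopic block with the amplified signal, and then to undo the amplification. The first step is a coherent version of tensor power iteration \cite{richard,huang}. Zhou {\it et al.} related that iteration to uniform pulse sequences for a noisy $p$-spin model \cite{zhou}. They argued heuristically that the exponent $p/2-1$ is approached, with increasing depth, in the signal strength needed for a partial overlap with the solution. We need the complete ground state, with no loss in the exponent. Below, $q=p-1$, global phases are dropped, and the constants in $O(\cdot)$ depend only on $p$ and $\epsilon$.

Two operations suffice. First, with $s=0$, any set of spins can be rotated about $x$ by a common angle in a time at most $\pi$. Second, for disjoint sets $B_1,\dots,B_p$ with magnetizations $M_{B_l}=\sum_{i\in B_l}Z_i$, and for any real $a$, we can realize
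\begin{equation}
\exp(iaM_{B_1}\cdots M_{B_p})\ \ \text{in time}\ \ O(1+|a|N^q).\label{gate}
\end{equation}
This follows from selective refocusing, as used in magnetic resonance \cite{leung}. Let $B_0$ contain the remaining spins, and take $\eta\in\{\pm1\}^{p+1}$. Flipping the sets with $\eta_l=-1$ before and after a period with all $\Gamma_i=0$ replaces $H_0$ by
\begin{equation}
H^\eta=-N^{-q}\Big(\sum_{l=0}^p\eta_lM_{B_l}\Big)^p-\sum_{l=0}^p\eta_l\sum_{i\in B_l}h_iZ_i .
\end{equation}
These operators commute with each other. With $\chi=\eta_1\cdots\eta_p$, we have
\begin{equation}
2^{-p-1}\sum_\eta\chi H^\eta=-p!\,N^{-q}M_{B_1}\cdots M_{B_p},
\end{equation}
since only terms odd in each of $\eta_1,\dots,\eta_p$ survive. Put $t=|a|N^q/p!$. For odd $p$ we also have $\sum_\eta H^\eta=0$, and we apply each $H^\eta$ with $s=1$ for a time $2^{-p-1}(1+\chi\sgn a)t$. For even $p$ we apply each $H^\eta$ with $s=\chi\sgn a$ for a time $2^{-p-1}t$. Both give Eq.~(\ref{gate}) exactly, and the $h_i$ cancel.

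An $x$ rotation converts $Z$ into $Y$ on $B_p$. We thus obtain $\exp(i\alpha\sum_{i\in B_p}Y_i/2)$ with $\alpha=2aM_{B_1}\cdots M_{B_q}$. This turns each spin of $B_p$ from $x$ toward $z$ by the angle $\alpha$, and we call it tilting $B_p$ by $\alpha$. The inverses of all these operations obey the same time bounds.

We reserve disjoint groups of spins $\mathcal A_0,\dots,\mathcal A_r$, $\mathcal C$ and $\mathcal D$, each made of $q$ blocks. The blocks of $\mathcal A_j$ have $n_j=\lfloor N/(5q2^j)\rfloor$ spins, and those of $\mathcal C$ and $\mathcal D$ have $n_0$ spins. This uses at most $4N/5$ spins. Let $\Phi_j$, $\Phi_{\mathcal C}$ and $\Phi_{\mathcal D}$ be the products of the $q$ block magnetizations in the respective groups.

The first step is the amplification. By the central limit theorem there is a constant $b\ge1$ such that, with probability at least $1-\epsilon/10$, every block $B$ of $\mathcal A_0$ has $\big|\ln(|M_B|/\sqrt N)\big|\le b-1$. Put $\delta=1/(80q)$, and choose a constant $\Lambda$ so large that
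\begin{equation}
\ln\frac{\Lambda}{16}\ge\frac{q^2b}{\delta},\qquad
5q\sum_{j\ge1}\Big(\frac{16}{\Lambda}\Big)^j\le\frac{\epsilon}{10}.\label{Lambda}
\end{equation}
The intended magnitude of a block magnetization in $\mathcal A_j$ is $K_j\sqrt N$, where $K_0=1$, $K_1=\Lambda$ and
\begin{equation}
K_{j+1}=\min\{4^{-j}K_j^q,\ N^{1/2-2\delta}\}\qquad(j\ge1).
\end{equation}
We define $r$ as the first index with $K_r=N^{1/2-2\delta}$, so that $r\ge2$ for large $N$. Since $\sum_{l\ge1}lq^{-l}\le2$,
\begin{equation}
\ln K_j\ge q^{j-1}\ln(\Lambda/16)\qquad(1\le j<r).\label{growth}
\end{equation}
Hence $2^r\le q^r=O(\ln N)$. Equations (\ref{Lambda}) and (\ref{growth}) also give $bq^{j+1}\le\delta\ln K_j$ for $1\le j<r$. Together with $K_{r-1}<K_r$, this implies
\begin{equation}
e^{bq^j}\le K_j^\delta\le N^\delta\qquad(1\le j\le r).\label{spread}
\end{equation}

For $j=0,\dots,r-1$ in turn, we tilt $\mathcal A_{j+1}$ by
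\begin{equation}
\alpha_j=\frac{K_{j+1}\sqrt N}{n_{j+1}}\,\frac{\Phi_j}{(K_j\sqrt N)^q}.\label{alpha}
\end{equation}
By Eq.~(\ref{gate}), the total time for these tilts is of order
\begin{equation}
r+N^{p/2-1}\sum_{j=0}^{r-1}2^j\frac{K_{j+1}}{K_j^q}\le r+(\Lambda+1)N^{p/2-1}.\label{cost}
\end{equation}

Each tilt is diagonal on the earlier groups and acts on spins that are still along $x$. The distribution of $z$ configurations is therefore a classical Markov chain. Given the earlier groups, the spins of $\mathcal A_{j+1}$ are independent with mean $\sin\alpha_j$. We claim that, with probability at least $1-\epsilon/5-o(1)$, every block $B$ of every $\mathcal A_j$ satisfies
\begin{equation}
\left|\ln\frac{|M_B|}{K_j\sqrt N}\right|\le bq^j-1.\label{window}
\end{equation}
For $j=0$ this is the definition of $b$. Suppose that it holds for $j$. The absolute value of the second fraction in Eq.~(\ref{alpha}) then lies between $e^{-(bq^{j+1}-2)}$ and $e^{bq^{j+1}-2}$. Equation (\ref{spread}) gives $|\alpha_j|=O(2^rN^{-\delta})=o(1)$, so that $|\sin\alpha_j|\ge0.9|\alpha_j|$. For a block $B$ of $\mathcal A_{j+1}$, the conditional mean of $M_B$ thus has magnitude at least $0.9K_{j+1}^{1-\delta}\sqrt N$, while the variance is at most $N$. By Chebyshev's inequality, $M_B$ lies between $1/2$ and $3/2$ times its mean except with probability at most $5/K_{j+1}$. In that case $|M_B|/(n_{j+1}|\alpha_j|)\in[0.45,1.5]\subset[e^{-1},e]$, which is Eq.~(\ref{window}) for $j+1$. By Eqs.~(\ref{Lambda}) and (\ref{growth}), the exceptional probabilities add up to at most $5q\sum_{j=1}^rK_j^{-1}\le\epsilon/10+o(1)$. This proves the claim.

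The amplified signal is still random, but it lies in a known range. On the event (\ref{window}),
\begin{equation}
\theta:=\frac{\Phi_r}{N^{q(1-\delta)}}\quad\text{obeys}\quad\frac1R\le|\theta|\le1,\qquad R=N^{1/40}.\label{theta}
\end{equation}

The second step polarizes $\mathcal C$ for any $\theta$ in this range, by a discrete adiabatic passage \cite{dranov}. Put $L=\lceil N^{1/3}\rceil$. For $u=0,1/L,\dots,1-1/L$ in turn, we apply
\begin{equation}
e^{i(1-u)X}e^{iu\theta Z}=\cos\omega+i\sin\omega\ \mathbf e\cdot(X,Y,Z)
\end{equation}
to all spins of $\mathcal C$ at once. The right-hand side defines the angle $\omega(u)\in(0,\pi/2)$ and the unit vector $\mathbf e(u)$. The factor containing $\theta$ is of the form (\ref{gate}), so the whole step takes a time $O(LN^{q\delta})=O(N^{1/3+1/80})=o(N^{1/2})$.

We have $\mathbf e(0)=\hat{\mathbf x}$ and $\mathbf e(1)=(\sgn\theta)\hat{\mathbf z}$. From $\cos\omega=\cos(1-u)\cos u\theta$ we find
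\begin{equation}
\sin\omega\ge\max\{\sin(1-u),|\sin u\theta|\}\ge1/(4R).
\end{equation}
Both $\cos\omega$ and $\sin\omega\,\mathbf e$ have bounded derivatives in $u$. Hence $\mathbf e'=O(R)$ and $\mathbf e''=O(R^2)$. One pulse acts on the Bloch vector as the rotation $\mathsf Q(u)$ by $-2\omega$ about $\mathbf e$. The vector
\begin{equation}
\mathbf w=-\tfrac12\mathbf e'+\tfrac12\cot\omega\ \mathbf e\times\mathbf e'
\end{equation}
satisfies $(\mathsf Q-1)\mathbf w=\mathbf e'$, with $\mathbf w=O(R^2)$ and $\mathbf w'=O(R^3)$. For $\mathbf v=\mathbf e+\mathbf w/L$, Taylor's theorem then gives
\begin{equation}
\mathsf Q(u)\mathbf v(u)=\mathbf v(u+1/L)+O(R^3/L^2).
\end{equation}
Summing over the pulses, we see that the final Bloch vector is within $O(R^3/L)$ of $(\sgn\theta)\hat{\mathbf z}$. A spin thus points the wrong way with probability $O(R^6/L^2)=O(N^{-31/60})$. By Markov's inequality, at most $N^{0.49}$ spins of $\mathcal C$ do so, except with probability $o(1)$.

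Let $W$ be the unitary operator of the first two steps. We have shown that in the state $W|+\rangle$, with probability at least $1-\epsilon/5-o(1)$, every block $B$ of $\mathcal C$ has
\begin{equation}
M_B=(\sgn\theta)\,n_0\,[1-O(N^{-0.51})].\label{good}
\end{equation}

The third step transfers this order to the whole system. Let $p$ be odd, so that $q$ is even. We tilt $\mathcal D$ by $(\pi/2)\Phi_{\mathcal C}/n_0^q$, which takes a time $O(1)$. For configurations obeying Eq.~(\ref{good}) the angle is $\pi/2+O(N^{-0.51})$, and the state of $\mathcal D$ has a real overlap $1-O(N^{-0.02})$ with the all-up state. The squared distance between the total state and the product of $W|+\rangle$ on the other spins with $|{\Uparrow}\rangle$ on $\mathcal D$ is therefore at most $4\epsilon/5+o(1)$.

We now apply $W^\dagger$, following the uncomputation idea of Bennett \cite{bennett}. Up to the same error, every spin outside $\mathcal D$ returns to the $x$ direction. Tilting all of these spins by $(\pi/2)\Phi_{\mathcal D}/n_0^q$ takes a time $O(1)$ and gives $|{\Uparrow}\rangle$. The infidelity is bounded by the squared distance, which is below $\epsilon$ for large $N$.

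For even $p$, we choose an unused spin $i_0$ and tilt $\mathcal D$ instead by $(\pi/2)Z_{i_0}M_{B_1}\cdots M_{B_{p-2}}/n_0^{p-2}$, where the $B_l$ are blocks of $\mathcal C$. This takes a time $O(N)$, which is within Eq.~(\ref{upper}) because $p\ge4$. The sign of $\theta$ cancels again, and $\mathcal D$ aligns with spin $i_0$. After $W^\dagger$, the last tilt is applied to all spins other than $\mathcal D$ and $i_0$. It aligns them with spin $i_0$ because $q$ is odd, and the result is $(|{\Uparrow}\rangle+|{\Downarrow}\rangle)/\sqrt2$ with the same error. Together with Eq.~(\ref{cost}), this completes the proof of (ii).

Let us now turn to the random-field model, where the $h_i$ are independent and either binary, $h_i=\pm h_0$, or Gaussian, with zero mean. We first explain why refocusing is useful here. In the large-$N$ theory of Refs.~\citen{susa1} and \citen{susa2}, a profile $\Gamma(x)$ chosen independently of the $h_i$ leads to
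\begin{equation}
m=\int_0^1dx\,\big[g_x(h+y)\big],\qquad g_x(z)=\frac{z}{\sqrt{z^2+\Gamma(x)^2/s^2}},
\end{equation}
where $y=pm^{p-1}$ and the brackets denote the average over $h$. The function $g_x$ is odd and nondecreasing, has total variation 2, and obeys $g_x'(z)\le1/|z|$ for $z\ne0$. By the symmetry of the distribution,
\begin{equation}
\big|[g_x(h+y)]\big|=\tfrac12\big|[g_x(h+y)-g_x(h-y)]\big|\le c|y|.
\end{equation}
In the Gaussian case $c$ is twice the maximum of the density. In the binary case $c=2/h_0$, as follows from the bound on $g_x'$ for $|y|\le h_0/2$ and from $|g_x|\le1$ otherwise. Thus $|m|\le cp|m|^{p-1}$, and every solution has $m=0$ or $|m|\ge(cp)^{-1/(p-2)}$. The magnetization must jump along any such path into the ferromagnetic phase. This contradicts the removal of the transition reported for random fields in those two papers.

Our schedule is not affected by this barrier. Consider binary fields with $h_0<1$. The energy of a configuration with $M=mN$ and $0\le m<1$ exceeds that of $|{\Uparrow}\rangle$ by at least $N\{1-m^p-h_0(1-m)\}>0$. For odd $p$, a configuration with $m<0$ has energy above $-h_0N$. This exceeds the energy $-N-\sum_ih_i$ of $|{\Uparrow}\rangle$ with probability tending to one. Hence (ii) gives the exact ground state, in a time that is optimal by (i). For even $p$ the same comparison shows that the ground state is $|{\Uparrow}\rangle$ or $|{\Downarrow}\rangle$, each of which is obtained with probability close to $1/2$.

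For Gaussian fields the ground state is nontrivial. At fixed $M$ the energy is lowest when the up spins have the largest $h_i$, so the ground state has the form $Z_i=\sgn(h_i+\lambda)$. In the ferromagnetic phase, $|\lambda|$ exceeds a constant $\lambda_0>0$ with probability tending to one. We show how to prepare this configuration for any given $\lambda\ge\lambda_0$, using only the magnitudes $|h_i|$.

Let $S=\{i:|h_i|<\lambda\}$. Set $s=1/\max\{1,\max_i|h_i|\}$ and $t_1=\pi/(2\sqrt2s\lambda_0)$, which is $O(\sqrt{\ln N})$ with probability tending to one. For $i\notin S$, we hold $\Gamma_i=s|h_i|$ for a time $\pi/(2\sqrt2s|h_i|)\le t_1$ and then set it to zero. For $i\in S$, we hold $\Gamma_i=0$ for two periods of length $t_1$, separated by a flip of $S$ at $s=0$. In the absence of $H_p$, this aligns each spin outside $S$ with its own field and returns each spin of $S$ to the $x$ direction.

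By Eq.~(\ref{duhamel}) and the sign average used there, the error caused by $H_p$ has fourth moment $O(t_1^4N^{4-2p})=o(1/N)$. With probability tending to one, it is therefore $o(1)$ for all of the at most $N+1$ possible sets $S$ simultaneously. We then run schedule (ii) on $S$ alone. Since $S$ contains a finite fraction of the spins, only the constant in $n_j$ changes.

The total time is again $O(N^{p/2-1})$, with a constant that now depends on the field distribution and $\lambda_0$. The output is $\sgn(h_i+\lambda)$ for odd $p$, and $\sgn(h_i\pm\lambda)$ with equal weights for even $p$. If $\lambda$ is set to its thermodynamic value, the energy per spin tends to that of the ground state by the law of large numbers. If the threshold $\lambda$ of the particular sample is supplied, the exact ground state is obtained.

We finally prove (iii). Let $h_i=0$, $0\le s\le s_0=1/(50p^2)$, and $V(z)=sN^{1-p}z^p$. We first consider $n$ spins with $\Gamma_i=1$ and magnetization $M_n$, in the presence of a fixed real magnetization $\mu$ with $|\mu|+n\le N$:
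\begin{equation}
H_n(\mu)=-\sum_{i=1}^nX_i-V(\mu+M_n).
\end{equation}
This Hamiltonian has a gap of at least 1, as we now show.

By the intermediate value theorem there is an $\bar M\in[-n,n]$ with $\bar M=ny/\sqrt{1+y^2}$, where now $y=V'(\mu+\bar M)$. Up to a constant, $-\sum_i(X_i+yZ_i)$ equals $2\sqrt{1+y^2}\,\mathcal N$, where $\mathcal N$ counts the excited spins. Let $J^\pm$ be the corresponding collective raising and lowering operators. Then $M_n-\bar M$ is a combination of $2\mathcal N$, $J^+$ and $J^-$ with coefficients of modulus at most 1. From $\mathcal N^2\le n\mathcal N$, $J^+J^-\le n\mathcal N$ and $J^-J^+\le n(\mathcal N+1)$, we get $(M_n-\bar M)^2\le16n(\mathcal N+1)$.

Since $|V''|\le1/(50N)$ on $[-N,N]$, the remainder after linearizing $V$ at $\mu+\bar M$ lies between $\pm0.16(\mathcal N+1)$. Up to a common constant, the min-max principle places the lowest level at or below $0.16$ and the next at or above $2-0.32$. The gap is thus at least 1.

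Let $E(\mu)$ be the ground-state energy of $H_n(\mu)$. For $\mu\ge0$, both $V(\mu+M_n)$ and $V'(\mu+M_n)$ are nonnegative combinations of products of the $Z_i$. In the basis $\prod_{i\in B}Z_i|+\rangle$, the Hamiltonian has nonpositive off-diagonal elements, so its ground state has nonnegative components. Every product of the $Z_i$ then has a nonnegative expectation, which is the first Griffiths inequality \cite{griffiths} in the present setting. Keeping only the coefficient of the identity in $V'$, we obtain
\begin{equation}
-E'(\mu)=\langle V'(\mu+M_n)\rangle\ge spN^{1-p}\,\overline{(\mu+S_n)^{p-1}},\label{griff}
\end{equation}
where the overline averages over a sum $S_n$ of $n$ independent signs.

Suppose now that $k$ spins have been switched off and point up, that one spin has $\Gamma=\gamma\in[0,1]$, and that $n=N-k-1$ spins have $\Gamma=1$. The $Z_i$ of the first $k$ spins are conserved, so only the gap within this sector matters. Let $D=E(k-1)-E(k+1)$. We integrate Eq.~(\ref{griff}) over $[k,k+1]$, using that $S_n$ has nonnegative moments and applying Jensen's inequality. This gives
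\begin{equation}
D\ge d_k:=spN^{1-p}\times
\begin{cases}
(k^2+n)^{(p-1)/2}&(p\text{ odd}),\\
k(k^2+n)^{(p-2)/2}&(p\text{ even}).
\end{cases}\label{dk}
\end{equation}
The omitted integral over $[k-1,k]$ is nonnegative, by Eq.~(\ref{griff}) for $k\ge1$ and by $V'\ge0$ for odd $p$. In the remaining case of even $p$ and $k=0$, symmetry gives $D=d_0=0$.

To include $\gamma$, let $\varphi_\pm$ be the ground states of $H_n(k\pm1)$, with phases such that their overlap is nonnegative. The two Hamiltonians differ in norm by at most $2ps$. Hence $D\le2ps<1$, and the expectation of $H_n(k-1)$ in $\varphi_+$ exceeds $E(k-1)$ by at most $4ps$. The unit gap then gives $1-\langle\varphi_+|\varphi_-\rangle^2\le4ps$, so that $\|\varphi_+-\varphi_-\|^2\le8ps<1/16$. The planar rotation $U$ taking $\varphi_+$ to $\varphi_-$ therefore has $\|U-1\|\le1/4$.

We conjugate the Hamiltonian by the operator that applies $U$ when the active spin is down. This changes the transverse term of that spin by at most $\gamma/4$ in norm. The conjugated Hamiltonian is thus bounded below by
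\begin{equation}
\begin{pmatrix}E(k+1)&-\gamma\\-\gamma&E(k-1)\end{pmatrix}+\big(1-|\varphi_+\rangle\langle\varphi_+|\big)-\frac\gamma4,
\end{equation}
where the matrix acts on the active spin. The product of the lower eigenvector of this matrix with $\varphi_+$ is a trial state whose energy is at most $\gamma/4$ above the lower eigenvalue. Consequently the gap obeys
\begin{equation}
\Delta\ge\min\Big\{1,\sqrt{D^2+4\gamma^2}\Big\}-\frac\gamma2\ge\frac12\max\{\gamma,d_k\}.\label{gap}
\end{equation}
At $s=s_0$ this is at least a constant times $N^{-\lfloor p/2\rfloor}$, except for the first spin at even $p$, where two levels merge by symmetry.

To convert Eq.~(\ref{gap}) into a time, we divide the path into small steps and use Theorem 1 of Ge {\it et al.} \cite{ge}. That theorem concerns a smooth path $G(u)$, $0\le u\le1$, with ground-state energy zero and gap at least $\Delta$, whose derivatives all vanish at both ends. If $\|G^{(l)}\|\le\kappa c_0^l(l!)^2$ for all $l\ge1$ with a constant $c_0$, it guarantees an error at most $\zeta$ in the state after a time $O\big(\kappa^2\Delta^{-3}\ln^2(\kappa/\zeta\Delta)\big)$.

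Each of our steps adds a term $f(u)F$ with $\|F\|\le2\Delta$, where $f$ rises from 0 to 1 with $f'\propto e^{-1/(u(1-u))}$. By analytic perturbation theory, the ground-state energy is analytic in $f$ within a distance $1/10$ of $[0,1]$ and varies there by $O(\Delta)$. After this energy is subtracted, the hypothesis therefore holds with $\kappa$ a constant multiple of $\Delta$. One step has error at most $N^{-3}$ in time $O(\Delta^{-1}\ln^2N)$.

We first raise $s$ to $s_0$ in $N$ equal steps, during which the gap is at least 1. For each spin in turn we then halve $\gamma$ repeatedly until $\gamma\le d_k$, and lower it to zero in one more step. By Eq.~(\ref{gap}), all these steps satisfy $\|F\|\le2\Delta$, and their times sum to $O(d_k^{-1}\ln^2N)$. The ground state at $\gamma=0$ has the active spin up and the undriven-down remainder in $\varphi_+$, which is the ground state at the start of the next stage.

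For the first spin at even $p$, we instead halve $\gamma$ until $\gamma\le1/N$, in time $O(N\ln^2N)$, and then remove it suddenly. The energy at $\gamma=0$ is then within $2\gamma$ of the doubly degenerate ground level, so the weight outside that level is at most $2/N$. The two components within it subsequently evolve as mirror images of each other. Once all fields are off, raising $s$ to 1 does not change the probabilities.

There are $O(N\ln N)$ steps, so the failure probability is $O(1/N)$. Since $k^2+n\ge(k^2+N)/2$ for $N\ge3$, Eq.~(\ref{dk}) gives $\sum_{k\ge0}d_k^{-1}=O(N^{p/2})$ for odd $p$ and $\sum_{k\ge1}d_k^{-1}=O(N^{p/2}\ln N)$ for even $p$. This proves (iii).

We have shown that inhomogeneous driving solves the $p$-spin model in a time of order $N^{p/2-1}$, with or without a random field, and that no schedule ignorant of the signs of the field has a better scaling. We have also proved the exponential speedup over conventional QA proposed in Ref.~\citen{susa1} for the model without a random field, with an adiabatic time $O(N^{3/2}\ln^3N)$ for $p=3$. In both protocols the cost is dominated by the beginning of the process, when the only signal comes from fluctuations of the magnetization of size $\sqrt N$. This regime is invisible in the large-$N$ phase diagram.

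The optimal schedule is diabatic and assumes ideal pulses in a closed system. We have not determined the best exponent for monotonic adiabatic schedules, nor whether negative $s$ can be avoided for even $p$. It would also be of interest to learn how much of the amplification survives when the $p$-body couplings themselves are random.

\end{document}
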